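\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\1{\mathbf 1}
\def\a{\alpha}
\def\b{\beta}
\def\eps{\varepsilon}
\def\cP{\mathcal P}
\def\cG{\mathcal G}
\def\cA{\mathcal A}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{Scaling limits and entropic aging for the Barrat--M\'ezard model on graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a scaling limit for the Barrat--M\'ezard model, with Glauber or Metropolis rates, on arbitrary graphs of large degree and at all long times that are small compared with the degree. We deduce the aging behavior predicted by Bertin, with exact formulas, and the arcsine law of index $2-T_g/T$ for basins found numerically by Cammarota and Marinari. On the complete graph we also treat times of the order of the volume.
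\end{abstract}

\section{Introduction}

Much of the mathematical theory of aging concerns thermal activation. In Bouchaud's trap model~\cite{Bo} the system spends its time climbing out of deep traps, and two-time correlations obey an arcsine law; see~\cite{BC,FM,BFGGM}. The same picture has been proved for the Metropolis dynamics of the Random Energy Model (REM) at exponentially long times~\cite{CW,Ga}.

Barrat and M\'ezard~\cite{BM} introduced a model which ages for a different reason. No barrier has to be crossed, but moves that lower the energy become rare. It is a standard model of such \emph{entropic} aging, and is also called the step model. They solved it at zero temperature. Positive temperatures were studied by scaling arguments and simulations in~\cite{Be,So,CM}, sparse graphs in~\cite{TPS}, and the hypercube, where the model is the exponential REM, in~\cite{CB,DCB}. To our knowledge, the predictions for positive temperature have not been proved, even in mean field.

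This paper has two aims:
\begin{enumerate}
\item to construct the scaling limit of the model at every temperature in the glass phase, and to show that it is the same on all graphs of large degree;
\item to derive from it the predicted aging laws, including the transition at half the glass temperature.
\end{enumerate}

Here is the model in brief. The vertices $v$ of a graph carry i.i.d.\ energies $-E_v$, where $E_v$ is exponential with mean $T_g$. At temperature $T$, call $\tau_v=e^{E_v/T}$ the \emph{depth} of $v$. At rate one, a walker at $v$ picks a uniform neighbor $u$ and moves there with probability $\tau_u/(\tau_u+\tau_v)$ (Glauber) or $1\wedge(\tau_u/\tau_v)$ (Metropolis). In the \emph{mean field} version, each proposed depth is a new independent sample. We assume $\a=T/T_g<1$. We will in fact allow any atomless depth distribution with tail of index $\a$, and a class of acceptance rules containing these two.

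The closest earlier works are~\cite{Be} and~\cite{CM}. Bertin~\cite{Be} assumed a scaling form for the mean field master equation. He predicted that the probability of not moving during $[t,(1+r)t]$ tends to a function $C(r)$, which decays like $1/r$, and that for small $r$ the order of $1-C(r)$ changes from $r$ to $r^{1/\a-1}$ as $\a$ crosses $1/2$. Cammarota and Marinari~\cite{CM} cut the trajectory into \emph{basins}, separated by returns to a fixed energy threshold. For $1/2<\a<1$ they found numerically, with the support of a renewal heuristic, that the probability of staying in one basin obeys the arcsine law of index
\[
\theta=2-1/\a ,
\]
in place of the trap model index $\a$.

We prove both predictions, for the mean field model and in a fixed random environment on any graph of minimal degree $d$, at all times $1\ll t\ll d$. The depth of the occupied vertex converges to a self-similar Markov process $X$ (Theorem~\ref{t:main}). Bertin's asymptotics hold, with a logarithmic correction at $\a=1/2$ (Theorem~\ref{t:sites}), and $C$ can be computed exactly for both rules (Theorem~\ref{t:exact}). The process $X$ returns to $0$ if and only if $\a>1/2$, and its zero set gives the arcsine law for basins (Theorem~\ref{t:basins}). The condition $t\ll d$ cannot be relaxed in general: on the complete graph a different limit appears at $t=d$ (Theorem~\ref{t:K}). There the tail of the averaged correlation function has exponent $\a$ (Theorem~\ref{t:tail}), as observed numerically in~\cite{Be}. We do not treat $T\geq T_g$, or times much longer than the degree.

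The technique of following the depth, and of deducing several limits from one continuity statement about a driving subordinator, was used in~\cite{BFGGM} for asymmetric trap models. There the successive depths are independent. Here each move depends on the current depth, so a different continuity lemma is needed. Ours rests on the fact that two chains offered the same proposals, a coupling familiar for independence samplers~\cite{CT}, do not separate on average in a certain ultrametric. This controls both the very many shallow proposals and the repeated proposals on a graph. Away from $0$, the limit is a Lamperti process~\cite{La}. Related limits of chains started far from the boundary are obtained in~\cite{BK}, and recurrent extensions at $0$ are studied in~\cite{Ri}; we do not use those results.

Section~\ref{s:lemma} contains the continuity lemma. In Section~\ref{s:app} we describe $X$, prove the scaling limits (Subsections~\ref{ss:short} and~\ref{ss:K}), and apply them to correlation functions (Subsection~\ref{ss:aging}).

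\section{A continuity lemma for chains driven by a subordinator}
\label{s:lemma}

Throughout, $w:[0,\infty)\to[0,1]$ is continuous and nondecreasing, and
\begin{equation}\label{e:w}
w(y)=y\,w(1/y),\qquad w(y)\geq\frac{y}{1+y},\qquad y>0.
\end{equation}
It follows that $w(y)\leq1\wedge y$. The Glauber and Metropolis rules are the two extreme cases, $w(y)=y/(1+y)$ and $w(y)=1\wedge y$.

For $y\geq0$ put $a(x,y)=w(y/x)$ if $x>0$, and $a(0,y)=1$. This function is nonincreasing in $x$, and continuous where $y>0$. For $u\in(0,1)$ define the update
\[
\Phi(x,y,u)=\begin{cases}y,&\text{if }u\leq a(x,y),\\ x,&\text{otherwise.}\end{cases}
\]
Equip $[0,\infty)$ with the complete ultrametric
\[
\rho(x,x')=(x\vee x')\,\1\{x\neq x'\},
\]
and let $\rho_1=\rho\wedge1$. Note that $\rho(x,x')\geq|x-x'|$, and that $\rho(x,x')<x$ forces $x'=x$.

\begin{lemma}\label{l:step}
Let $U$ be uniform on $(0,1)$. For all $x,x',y,y'\geq0$,
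\begin{align}
\E\rho_1\big(\Phi(x,y,U),\Phi(x',y,U)\big)&\leq\rho_1(x,x'),\label{e:same}\\
\E\rho_1\big(\Phi(x,y,U),\Phi(x',y',U)\big)&\leq\rho_1(x,x')+1\wedge y+1\wedge y'.\label{e:diff}
\end{align}
\end{lemma}

\begin{proof}
For~\eqref{e:same} we may assume $x<x'$. If $y$ is accepted from $x'$, it is also accepted from $x$, and the two states merge. Otherwise their distance is at most $x'\vee y$. By~\eqref{e:w}, the mean of $\rho$ after the step is at most
\[
\big(1-w(y/x')\big)(x'\vee y)\leq\frac{x'}{x'+y}\,(x'\vee y)\leq x'=\rho(x,x').
\]
Jensen's inequality gives the bound for $\rho_1$. Next, $\E\rho(\Phi(x,y,U),x)\leq a(x,y)(x\vee y)\leq y$. Jensen's inequality and the triangle inequality give~\eqref{e:diff}.
\end{proof}

Let $\mathcal Q$ be the class of nonincreasing functions $q:(0,\infty)\to[0,\infty)$ with $\int_0^\infty(1\wedge q)\,dz<\infty$, and write
\[
\delta_m(q)=\int_m^\infty(1\wedge q(z))\,dz.
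\]
Let $\cP$ be a Poisson process of points $(s,z,u)\in(0,\infty)^2\times(0,1)$ with Lebesgue intensity. For $q\in\mathcal Q$, the values $q(z)$, placed at the times $s$, are the jumps of a subordinator. We use these jumps as proposals. Let $X^m=X^m[q,x]$ start at $x$ and, at each point of $\cP$ with $z\leq m$, perform the update $X^m_s=\Phi(X^m_{s-},q(z),u)$.

\begin{lemma}\label{l:constr}
There is a c\`adl\`ag process $X=X[q,x]$ such that, for all $L,m>0$ and $\eta\in(0,1)$,
\begin{equation}\label{e:trunc}
\P\Big(\sup_{s\leq L}\rho(X^m_s,X_s)>\eta\Big)\leq\frac{L\,\delta_m(q)}{\eta}.
\end{equation}
If $x>0$, then $X$ agrees with the chain that uses all the points of $\cP$, up to the explosion time of that chain.
\end{lemma}

\begin{proof}
Let $m<m'$. Points with $z\leq m$ update both $X^m$ and $X^{m'}$, and~\eqref{e:same} applies. Points with $m<z\leq m'$ update only $X^{m'}$, and~\eqref{e:diff} applies with $y=0$. Hence
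\[
\rho_1(X^m_s,X^{m'}_s)+(L-s)\delta_m(q),\qquad s\leq L,
\]
is a nonnegative supermartingale starting from $L\delta_m(q)$. By the maximal inequality, $(X^m)$ is Cauchy in probability for the uniform $\rho_1$-distance on $[0,L]$, and its limit satisfies~\eqref{e:trunc}.

From a state $x>0$, points are accepted at the finite rate $\int w(q(z)/x)\,dz$, and lead to positive states. So the chain using all points is defined up to explosion. Its first $j$ accepted points have $z\leq m$ for large $m$, and then $X^m$ agrees with it up to the last of them.
\end{proof}

\begin{lemma}\label{l:cont}
Let $q_n,q\in\mathcal Q$, with $q>0$ everywhere. Suppose that $x_n\to x$ and
\begin{equation}\label{e:hyp}
q_n\to q\ \text{ a.e.},\qquad\lim_{m\to\infty}\limsup_{n\to\infty}\delta_m(q_n)=0.
\end{equation}
Build $X_n=X[q_n,x_n]$ and $X=X[q,x]$ from the same $\cP$.
\begin{enumerate}
\item[(i)] For each $L$, $\sup_{s\leq L}|X_n(s)-X_s|\to0$ in probability.
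\item[(ii)] Suppose also that $x=0$, and that $q(z)=q(z')$ implies $q_n(z)=q_n(z')$. For $0<s<s'$, the indicator that $X_n$ is constant on $[s,s']$ converges in probability to the indicator that $X$ is. Almost surely, $X$ does not vanish identically on $[s,s']$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $m$. Only finitely many points have $s\leq L$ and $z\leq m$. Almost surely, each of them satisfies $q_n(z)\to q(z)$ and $u\neq a(X^m_{s-},q(z))$. By induction over these points and continuity of $a$, the chains $X^m_n$ and $X^m$ accept the same points for large $n$, and $X^m_n\to X^m$ uniformly on $[0,L]$. Now (i) follows from~\eqref{e:trunc} and~\eqref{e:hyp}.

For (ii), take any point of $\cP$ with time in $(s,s')$. If $X$ vanished just before that time, this point would be accepted by $X^m$ for all large $m$ along an almost surely convergent subsequence. Then $X$ would be positive at that time. This proves the last assertion.

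If $X$ is not constant on $[s,s']$, then by (i) neither is $X_n$, with probability tending to one. Suppose that $X$ is constant there, with a value larger than $\eta$. Outside the event in~\eqref{e:trunc}, with $L=s'$, we have $X^m=X$ on $[s,s']$. Thus $X^m_s=q(z_0)$ for the last accepted point $z_0$, and all the points accepted during $(s,s']$ have $q(z)=q(z_0)$. For large $n$ it follows that $X^m_n=q_n(z_0)>\eta$ on $[s,s']$. By~\eqref{e:trunc} again, $X_n=X_n^m$ on that interval, except with probability $s'\delta_m(q_n)/\eta$. Let $n\to\infty$, then $m\to\infty$, then $\eta\to0$.
\end{proof}

\begin{remark}\label{r:feller}
If $q>0$, then $X[q,\cdot]$ is a Feller process on $[0,\infty)$. Indeed, Lemma~\ref{l:cont} with $q_n=q\1_{(0,n]}$ lets us pass to the limit in the Markov property of $X^n$. With $q_n=q$ it gives continuity in the starting point. Finally, the paths are right continuous, and the rate of leaving $x$ tends to $0$ as $x\to\infty$. In particular, $X$ is strong Markov and quasi-left-continuous.
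\end{remark}

\section{Application to the Barrat--M\'ezard model}
\label{s:app}

Let $\nu$ be an atomless probability on $(0,\infty)$ whose tail $\bar\nu(y)=\nu((y,\infty))$ is regularly varying with index $-\a$, where $0<\a<1$. Put
\[
\b=1/\a,\qquad\theta=2-\b,\qquad\theta_+=\theta\vee0.
\]
Let $\bar\nu^{-1}(v)=\inf\{y:\bar\nu(y)\leq v\}$ and $c(t)=\bar\nu^{-1}(1/t)$, so that $t\,\bar\nu(c(t))=1$ for $t>1$. For exponential energies, $c(t)=t^\b$. We use the standard facts on regular variation in~\cite[Chapter~1]{BGT}.

Let $G_n$ be a locally finite graph, with loops allowed, with a distinguished vertex $o_n$ and minimal degree $d_n$. Its vertices carry i.i.d.\ depths $\tau=(\tau_v)$ of law $\nu$. The walk $Y_n$ starts at $o_n$. At rate one it picks a uniform neighbor $u$ of its position $v$, and moves there with probability $w(\tau_u/\tau_v)$. The mean field model is included as the case $d_n=\infty$, in which every proposal is a new vertex. Distinct vertices almost surely have distinct depths, so the depth determines the position.

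From now on, $X$ denotes $X[q,0]$ for $q(z)=z^{-\b}$, and $V=X^\a$. The proposals then have intensity $\mu(dy)=\a y^{-1-\a}dy$. The map $(s,z)\mapsto(s/b,bz)$ preserves the law of $\cP$, so
\begin{equation}\label{e:ss}
(b^{-1}V_{bs})_{s\geq0}\overset{d}{=}(V_s)_{s\geq0},\qquad b>0.
\end{equation}
For $1-\b<\Re p<1$ define
\[
\varphi(p)=\int_0^\infty y^{\a p}w(y)\,\mu(dy),\qquad\kappa=\varphi(0),\qquad\psi(p)=\varphi(p)-\kappa.
\]
From a state $v>0$, the process $V$ jumps at rate $\kappa/v$ to $v\Delta$, where $\E\Delta^p=\varphi(p)/\kappa$.

The substitution $y\mapsto1/y$ and~\eqref{e:w} give
\begin{equation}\label{e:sym}
\psi(p)=\psi(\theta-p).
\end{equation}
On the real interval, $\psi$ is strictly convex and vanishes at $0$ and $\theta$. Hence $\psi>0$ on $(\theta_+,1)$, and $\psi'(0)$ has the sign of $-\theta$. If $\theta>0$, then $\psi<0$ on $(0,\theta)$.

The next result is a moment recursion of the kind familiar for self-similar processes~\cite{BY}.

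\begin{proposition}\label{p:mom}
For each $s>0$, $X_s>0$ almost surely. The function $M(p)=\E V_1^p$ is analytic for $\theta_+-1<\Re p<1$, and
\begin{equation}\label{e:rec}
pM(p)=\psi(p)M(p-1),\qquad\theta_+<\Re p<1.
\end{equation}
\end{proposition}

\begin{proof}
Fix a real $p\in(\theta_+,1)$, and let $f_\eps(x)=(x\vee\eps)^{\a p}$ and
\[
\cA f(x)=\int a(x,y)\big(f(y)-f(x)\big)\mu(dy).
\]
With $\omega(x)=x\wedge x^{\a p}$ we have $|f_\eps(x)-f_\eps(0)|\leq C_\eps\omega(x)$. Since $\omega(x)/x$ is nonincreasing and $a(x,y)\leq y/(x\vee y)$, the integrand in $\cA f_\eps$ is bounded by $2C_\eps\omega(y)$, which is $\mu$-integrable. So $\cA f_\eps$ is bounded and continuous, and is the uniform limit of the corresponding expressions for $X^m$. Also, $X_1^m$ and $X_1$ are at most the largest proposal before time $1$, which has a finite moment of order $\a p$. Thus $M(p)<\infty$, and Dynkin's formula for $X^m$ passes to the limit:
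\begin{equation}\label{e:dynkin}
\E f_\eps(X_1)-\eps^{\a p}=\int_0^1\E\,\cA f_\eps(X_s)\,ds.
\end{equation}

By scaling, $\cA f_\eps(x)=\eps^{\a(p-1)}\cA f_1(x/\eps)$. On $[0,1]$, $\cA f_1$ lies between two positive constants. For $x>1$,
\[
\cA f_1(x)=\psi(p)x^{\a(p-1)}+\int_0^1a(x,y)(1-y^{\a p})\,\mu(dy),
\]
and the last integral is nonnegative and $O(1/x)$. As $\a(1-p)<1$, we obtain
\[
0\leq\cA f_\eps(x)\leq Cx^{\a(p-1)},\qquad\lim_{\eps\to0}\cA f_\eps(x)=\psi(p)x^{\a(p-1)},
\]
where the limit is $+\infty$ at $x=0$.

By~\eqref{e:ss}, $\int_0^1\E V_s^{p-1}ds=M(p-1)/p$. Fatou's lemma in~\eqref{e:dynkin} shows that this is finite, so $V_1>0$ almost surely. Dominated convergence then gives~\eqref{e:rec} for real $p$. The rest follows by analytic continuation.
\end{proof}

For $\vartheta\in(0,1)$, let
\[
\operatorname{Asl}_\vartheta(x)=\frac{\sin\pi\vartheta}{\pi}\int_0^xu^{\vartheta-1}(1-u)^{-\vartheta}\,du.
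\]

\begin{proposition}\label{p:zero}
Let $\zeta=\inf\{s\geq1:X_s=0\}$. Almost surely, $X$ is bounded away from $0$ on compact subsets of $[1,\zeta)$. If $\a\leq1/2$, then $\zeta=\infty$ almost surely. If $\a>1/2$, then $X_\zeta=0$ and
\[
\P(\zeta>1+r)=\operatorname{Asl}_\theta\big(1/(1+r)\big),\qquad r>0.
\]
\end{proposition}

\begin{proof}
After time $1$, and until explosion, $V$ visits the states $V_1\Delta_1\cdots\Delta_j$, where the $\Delta_j$ are independent copies of $\Delta$. The explosion time is $1+V_1I$, with
\[
I=\kappa^{-1}\sum_{j\geq0}e_j\,\Delta_1\cdots\Delta_j
\]
and independent mean one exponentials $e_j$. If $\a\leq1/2$, then $\E\log\Delta=\psi'(0)/\kappa\geq0$. The products are then unbounded, so $I=\infty$.

Let $\a>1/2$. The products tend to $0$ exponentially fast, so $I<\infty$. By quasi-left-continuity, $X$ vanishes at the explosion time, which is therefore $\zeta$. For $0<p<\theta$ we have $\E\Delta^p<1$, and subadditivity gives $\E I^p<\infty$. For $\theta\leq p<1$ we have $\E\Delta^p\geq1$. The decomposition $I=e_0/\kappa+\Delta_1I'$, with $I'$ a copy of $I$ independent of $\Delta_1$, then forces $\E I^p=\infty$. Hence, for $0<p<1$,
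\begin{equation}\label{e:zmom}
\E(\zeta-1)^p<\infty\iff p<\theta.
\end{equation}

The first positive zero of $X$ is finite and has a scale invariant law, so it equals $0$. Thus $0$ is regular for itself, and also instantaneous and recurrent. The closure of the zero set is therefore the closed range of a subordinator~\cite[Chapter~IV]{Bertoin}. Let $g_s$ be its last point before $s$. The Dynkin--Lamperti theorem~\cite[Theorem~III.6]{Bertoin} states that any limit law of $g_s/s$ as $s\to\infty$ is a point mass at $0$ or $1$, or has distribution function $\operatorname{Asl}_\vartheta$ for some $\vartheta\in(0,1)$.

By~\eqref{e:ss}, the law of $g_s/s$ does not depend on $s$. The law of $\zeta$ is continuous, and $X_{1-}=X_1>0$ almost surely, so
\[
\P(\zeta>1+r)=\P(g_{1+r}<1)=\P\big(g_1<1/(1+r)\big).
\]
The point masses are excluded because $1<\zeta<\infty$. The right side is thus $\operatorname{Asl}_\vartheta(1/(1+r))$, which is of order $r^{-\vartheta}$ for large $r$. Now~\eqref{e:zmom} gives $\vartheta=\theta$.
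\end{proof}

\subsection{Scaling limit at times shorter than the degree}
\label{ss:short}

Assume that
\begin{equation}\label{e:scale}
t_n\to\infty,\qquad t_n/d_n\to0,
\end{equation}
and put $Z_n(s)=\tau_{Y_n(t_ns)}/c(t_n)$. Nothing else is assumed about the graphs.

\begin{theorem}\label{t:main}
For every $L>0$ and every bounded $J_1$-continuous function $F$ on $D([0,L])$,
\[
\E[F(Z_n)\mid\tau]\to\E F(X)\quad\text{in probability.}
\]
\end{theorem}

\begin{proof}
We write $t,d,c$ for $t_n,d_n,c(t_n)$.

\emph{Step 1: the mean field chain.} Let
\begin{equation}\label{e:qt}
q_t(z)=c(t)^{-1}\,\bar\nu^{-1}(z/t)\,\1\{z<t\}.
\end{equation}
Regular variation and Karamata's theorem give
\[
q_t(z)\to z^{-\b},\qquad\int_m^\infty q_t(z)\,dz\to\frac{m^{1-\b}}{\b-1}.
\]
So both parts of Lemma~\ref{l:cont} apply to $X[q_t,0]$ and $X$. Moreover,
\[
\bar m:=\int\big(1\wedge(y/c)\big)\,\nu(dy)=\frac1t\int_0^\infty(1\wedge q_t)\,dz=O(1/t).
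\]

\emph{Step 2: two walks in one environment.} We use two walks to control a conditional variance, as in~\cite{BS}. Let $\cP^1,\cP^2$ be independent copies of $\cP$, and let $X^{(1)},X^{(2)}$ be the copies of $X$ built from them. List the points of $\cP^i$ with $z<t$, in order of time, as $(s^i_k,z^i_k,U^i_k)$, and set $\xi^i_k=\bar\nu^{-1}(z^i_k/t)$. The times form a Poisson process $N^i$ of rate $t$. The \emph{labels} $\xi^i_k$ have law $\nu$, and the clocks, labels and uniforms are all independent. Put $\ell=\lceil2Lt\rceil$, so that $\P(N^i(L)<\ell)\to1$.

Give $o_n$ an independent label $\xi_0$ of law $\nu$ as its depth. Run $\ell$ steps of a first walk, and then $\ell$ steps of a second one, both from $o_n$. Call a vertex \emph{old} once it has received a depth. In step $k$ of walk $i$, which takes place at time $ts^i_k$, choose a uniform neighbor. If it is not old, give it the depth $\xi^i_k$. Then accept or reject the move using $U^i_k$. At the end, give independent depths to the remaining vertices, and continue both walks with new randomness.

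Each depth is an independent sample, drawn when it is first inspected. Therefore $\tau$ has the right law and, given $\tau$, the two walks are independent copies of $Y_n$. Denote their rescaled depth processes by $Z_n^{(i)}$.

\emph{Step 3: old vertices have a negligible effect.} Fix $i$ and omit it from the notation. Let $\cG_k$ be generated by the clocks and by everything drawn up to step $k$ of this walk. Let $\Lambda_k$ be the list of the labels drawn so far, used or not. It is part of a list of $2\ell+1$ i.i.d.\ labels. If $y_{k+1}$ is the next proposed depth, then for $f\geq0$,
\begin{equation}\label{e:old}
\E\big[f(y_{k+1});\ \text{the proposed vertex is old}\mid\cG_k\big]\leq\frac1d\sum_{\xi\in\Lambda_k}f(\xi).
\end{equation}
The pair $(\xi_{k+1},U_{k+1})$ is independent of $\cG_k$ and of the choice of neighbor.

Let $D_k$ be the depth of the walker after step $k$. Define $\tilde D_0=0$ and $\tilde D_k=\Phi(\tilde D_{k-1},\xi_k,U_k)$, so that $\tilde D_{N(s)}/c=X_s[q_t,0]$. Put $\varrho_k=\rho_1(D_k/c,\tilde D_k/c)$. Apply~\eqref{e:same} when the proposed vertex is new, and~\eqref{e:diff} when it is old. By~\eqref{e:old},
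\[
\E[\varrho_{k+1}-\varrho_k\mid\cG_k]\leq\frac1d\sum_{\xi\in\Lambda_k}\big(1\wedge(\xi/c)+\bar m\big).
\]
The right side is nonnegative, with mean at most $2(2\ell+1)\bar m/d$. Also $\E\varrho_0=\bar m$. Stopping when $\varrho_k$ first reaches $\eta$, we get
\begin{equation}\label{e:couple}
\eta\,\P\Big(\max_{k\leq\ell}\varrho_k\geq\eta\Big)\leq\bar m+\frac{2\ell(2\ell+1)\bar m}{d}=O\Big(\frac1t+\frac td\Big).
\end{equation}

\emph{Step 4: conclusion.} By~\eqref{e:couple} and Step~1, for $i=1,2$,
\begin{equation}\label{e:unif}
\sup_{s\leq L}\big|Z^{(i)}_n(s)-X^{(i)}_s\big|\to0\quad\text{in probability.}
\end{equation}
Since $X^{(1)}$ and $X^{(2)}$ are independent,
\[
\E\big[\E[F(Z_n)\mid\tau]^2\big]=\E\big[F(Z_n^{(1)})F(Z_n^{(2)})\big]\to(\E F(X))^2.
\]
The first moment converges to $\E F(X)$, and the theorem follows.
\end{proof}

\begin{remark}\label{r:events}
Step~4 also applies to events. Let $A_n$ be an event for the depth process, and $A$ an event for $X$. If $\1_{A_n}\to\1_A$ in probability in this coupling, for both $i$, then $\P(A_n\mid\tau)\to\P(A)$ in probability.
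\end{remark}

\subsection{Scaling limit on the complete graph at times of the order of the volume}
\label{ss:K}

Let $S_1<S_2<\cdots$ be the points of a rate one Poisson process. Then $\gamma_j=S_j^{-\b}$ are the points of a Poisson process of intensity $\mu$. Put $q_\gamma(z)=\gamma_{\lceil z\rceil}$ and $W=X[q_\gamma,0]$. Each $\gamma_j$ is proposed to $W$ at rate one. This process plays the role that the $K$ process of~\cite{FM} has for the trap model.

Consider the complete graph on $N$ vertices, with loops. We realize the depths, in decreasing order, as $\bar\nu^{-1}(S_j/S_{N+1})$, $j\leq N$. The rank of the starting vertex is uniform and independent of them.

\begin{theorem}\label{t:K}
For almost every $\gamma$, the following limits hold in law in $D([0,L])$, for every $L$.
\begin{enumerate}
\item[(i)] As $N\to\infty$, $(\tau_{Y_N(Ns)}/c(N))_{s\geq0}$ converges to $W$.
\item[(ii)] As $\eps\to0$, $(\eps^{-\b}W_{\eps s})_{s\geq0}$ converges to $X$.
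\end{enumerate}
\end{theorem}

\begin{proof}
The process in (i) is $X[\hat q_N,x_N]$, where $x_N\to0$ in probability and
\[
\hat q_N(z)=c(N)^{-1}\,\bar\nu^{-1}(S_{\lceil z\rceil}/S_{N+1})\,\1\{z\leq N\}.
\]
Almost surely $S_j/j\to1$, so $\hat q_N\to q_\gamma$ pointwise. There is also a random $b\in(0,1)$ such that $S_j/S_{N+1}\geq bj/N$ for all $j\leq N$. Hence $\hat q_N(z)\leq q_N(bz)$, with $q_N$ as in~\eqref{e:qt}, and~\eqref{e:hyp} holds.

The process in (ii) has the law of $X[q^\eps,0]$, where $q^\eps(z)=(\eps S_{\lceil z/\eps\rceil})^{-\b}$. These functions converge to $z^{-\b}$ and are bounded by a random multiple of it. In both cases Lemma~\ref{l:cont} applies.
\end{proof}

\subsection{Aging}
\label{ss:aging}

We consider three examples of correlation functions. In the first two we assume~\eqref{e:scale} and use the coupling of Subsection~\ref{ss:short}, with $L=1+r$.

\paragraph{Example 1: staying at a vertex}
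For $r>0$, let
\begin{align*}
\Pi_n(r)&=\P\big(Y_n\text{ does not move during }[t_n,(1+r)t_n]\mid\tau\big),\\
R_n(r)&=\P\big(Y_n(t_n)=Y_n((1+r)t_n)\mid\tau\big),
\end{align*}
and put $H(p)=\Gamma(1+p)\kappa^{-p}M(p)$.

\begin{theorem}\label{t:sites}
Both $\Pi_n(r)$ and $R_n(r)$ converge in probability to
\begin{equation}\label{e:C}
C(r)=\E e^{-\kappa r/V_1}=\frac1{2\pi i}\int_{\Re p=1/2}H(p)\,r^{-p}\,\frac{dp}{p}.
\end{equation}
As $r\to\infty$, $C(r)\sim1/(\kappa r)$. As $r\to0$,
\[
1-C(r)\sim\begin{cases}
\dfrac{\kappa}{\psi'(0)}\,r,&\a<1/2,\\[3mm]
\dfrac{2\kappa}{\psi''(0)}\,r\log(1/r),&\a=1/2,\\[3mm]
\dfrac{\kappa H(\theta)}{(\b-1)\psi'(\theta)}\,r^{\b-1},&\a>1/2.
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $A$ be the event that $X$ is constant on $[1,1+r]$. Since $X_1>0$, we have $\P(A)=\E e^{-\kappa r/V_1}$. On $A$, Lemma~\ref{l:cont}(ii) and~\eqref{e:couple} show that $Z_n$ is constant on $[1,1+r]$ with probability tending to one.

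The chain $X^m$ almost surely never returns to a value it has left. By~\eqref{e:trunc}, the equality $X_1=X_{1+r}$, whose left side is positive, therefore implies $A$ almost surely. Off $A$, it follows from~\eqref{e:unif} that $Z_n(1)\neq Z_n(1+r)$ with probability tending to one. Remark~\ref{r:events} gives the two limits.

For $0<\Re p<1$ we have $\int_0^\infty r^{p-1}C(r)\,dr=H(p)/p$. The function $H$ is analytic in the strip $\theta_+-1<\Re p<1$. Because of the Gamma factor, it decays exponentially in $|\Im p|$, uniformly on closed substrips. Mellin inversion gives~\eqref{e:C}. Moreover $H(0)=1$, and~\eqref{e:rec} becomes
\begin{equation}\label{e:H}
H(p)=\kappa^{-1}\psi(p)H(p-1).
\end{equation}

Since $0\leq1-w(y)\leq1/y$, the function $\psi(p)-1/(1-p)$ extends to a bounded analytic function on a strip around $\Re p=1$. So~\eqref{e:H} continues $H$ across that line, with exponential decay and a single pole, $H(p)\sim1/(\kappa(1-p))$. Moving the contour to $\Re p=1+\eps$ gives $C(r)=1/(\kappa r)+O(r^{-1-\eps})$.

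For small $r$, note that $\varphi(\theta_+)=\kappa$ and that $\log\Delta$ has a density. Hence $|\varphi(\theta_++iy)|<\kappa$ for $y\neq0$. By the Riemann--Lebesgue lemma, $\varphi(p)\to0$ as $|\Im p|\to\infty$, uniformly on closed substrips. For small $\eps$, the only zero of $\psi$ in $|\Re p-\theta_+|\leq\eps$ is therefore $\theta_+$. It is simple if $\theta\neq0$ and double if $\theta=0$.

The formula $H(p)=\kappa H(p+1)/\psi(p+1)$ thus continues $H$ to $\Re p\geq\theta_+-1-\eps$, with exponential decay and a single new pole at $\theta_+-1$. Move the contour to $\Re p=\theta_+-1-\eps$. The pole of the integrand at $0$ contributes $1$. The pole at $\theta_+-1$ gives the stated leading terms, and the remaining integral is $O(r^{1-\theta_++\eps})$.
\end{proof}

\begin{theorem}\label{t:exact}
For the Metropolis rule, $\kappa=1/(1-\a)$ and
\[
C(r)=(\b-1)\int_0^1\frac{u^{\b-1}}{u+r}\,du.
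\]
For the Glauber rule, $\kappa=\pi\a/\sin(\pi\a)$, and $C$ is given by~\eqref{e:C} with
\begin{equation}\label{e:glauber}
H(p)=\frac{\cos(\pi\a/2)}{\cos(\pi\a(1-p)/2)}\,
\exp\int_0^\infty\frac{(\cosh pu-1)\sinh((\b-\frac12)u)}{u\,\sinh(\b u)\sinh(u/2)}\,du.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $H_0$ is analytic and nonzero in the strip $\theta_+-1<\Re p<1$, satisfies~\eqref{e:H} and $H_0(0)=1$, and obeys
\begin{equation}\label{e:lower}
|H_0(p)|\geq\text{const}\cdot e^{-3\pi|\Im p|/2}
\end{equation}
on closed substrips. The strip has width greater than one, so $H/H_0$ extends to an entire function of period one. It is $O(e^{3\pi|\Im p|/2})$, so its nonconstant Fourier coefficients vanish. Hence $H=H_0$.

For the Metropolis rule, $\varphi(p)=1/(1-p)+1/(p+\b-1)$, and
\[
\frac{\psi(p)}\kappa=\frac{p\,(p+\b-2)}{(1-p)(p+\b-1)}.
\]
The function $H_0(p)=\Gamma(1+p)\Gamma(1-p)(\b-1)/(p+\b-1)$ has the required properties, and $H_0(p)/p$ is the Mellin transform of the stated integral.

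For the Glauber rule, $\varphi(p)=\pi\a/\sin(\pi\a(1-p))$, and
\begin{equation}\label{e:factor}
\frac{\psi(p)}\kappa=\frac{\cos(\pi\a(2-p)/2)}{\cos(\pi\a(1-p)/2)}\cdot\frac{\sin(\pi\a p/2)}{\sin(\pi\a(1-p)/2)}.
\end{equation}
Let $H_0$ be the right side of~\eqref{e:glauber}, and let $J(p)$ be the integral in it, which is analytic for $|\Re p|<1$. In the ratio $H_0(p)/H_0(p-1)$, the cosines give the first factor of~\eqref{e:factor}. For $0<p<1$,
\[
J(p)-J(p-1)=\int_0^\infty\frac{\cosh((\b-1+p)u)-\cosh((\b-p)u)}{u\sinh(\b u)}\,du.
\]
By the classical formula
\[
\int_0^\infty\frac{\cosh xu-1}{u\sinh\b u}\,du=-\log\cos\frac{\pi x}{2\b},\qquad|x|<\b,
\]
this is the logarithm of the second factor. Thus $H_0$ satisfies~\eqref{e:H}.

Finally, for $p=x+iy$,
\[
\Re(\cosh pu-1)\geq-(\cosh xu-1)-(1-\cos yu),
\]
and the factor multiplying $\cosh pu-1$ in $J$ is positive and at most $2/u^2$. Hence $\Re J(p)\geq-J(x)-\pi|y|$. The cosine in the denominator is at most $e^{\pi\a|y|/2}$ in modulus, and~\eqref{e:lower} follows.
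\end{proof}

\begin{remark}
The mean field Metropolis chain is an independence sampler, whose spectrum is known explicitly~\cite{Liu}, so a closed form is to be expected in that case. As $\a\to0$, both formulas reduce to the zero temperature result $C(r)=1/(1+r)$ of~\cite{BM}.
\end{remark}

\paragraph{Example 2: staying in a basin}
Fix $h$ with $\nu((0,h])>0$, and take any thresholds $h_n\geq h$ with $h_n=o(c(t_n))$. Let
\[
B_n(r)=\P\big(\tau_{Y_n(s)}>h_n\text{ for all }s\in[t_n,(1+r)t_n]\mid\tau\big).
\]
The depth at time $t_n$ exceeds $h_n$ with probability tending to one. So, for constant $h_n$, this is asymptotically the basin correlation function of~\cite{CM}.

\begin{theorem}\label{t:basins}
In probability,
\[
B_n(r)\to\begin{cases}1,&\text{if }\a\leq1/2,\\
\operatorname{Asl}_{2-1/\a}\big(1/(1+r)\big),&\text{if }1/2<\a<1.\end{cases}
\]
\end{theorem}

Convergence of paths is not enough here, since a depth that is small on the scale $c$ can be far above $h$. The following lemma closes this gap. It uses the notation of Step~3 above, for either walk.

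\begin{lemma}\label{l:hit}
Let $\a>1/2$ and $0<\chi<\a\theta$. There is a constant $C_0$ such that the following holds for all $\eta,\delta\in(0,1)$. Let $\sigma$ be a $(\cG_k)$-stopping time, possibly depending on $n$, and let $\Omega=\{\sigma+\lceil\delta t\rceil\leq\ell,\ D_\sigma\leq\eta c\}$. Then
\[
\limsup_{n\to\infty}\P\big(\Omega,\ D_k>h\text{ for all }\sigma\leq k\leq\sigma+\lceil\delta t\rceil\big)\leq C_0\,\eta^\chi/\delta.
\]
\end{lemma}

\begin{proof}
We first find a Lyapunov function for new proposals. As $x\to\infty$, the measures $\nu(x\,dy)/\bar\nu(x)$ converge vaguely to $\mu$ on $(0,\infty)$. We have $|w(y)(y^\chi-1)|\leq y\wedge y^\chi$ and $\chi<\a$, so Karamata's theorem controls both ends, and
\[
\int a(x,y)(y^\chi-x^\chi)\,\nu(dy)\sim\psi(\chi/\a)\,x^\chi\bar\nu(x).
\]
Here $\psi(\chi/\a)<0$. Let $f(x)=(x^\chi+A_0)\1\{x>h\}$. For $x>h$,
\[
\int a(x,y)\big(f(y)-f(x)\big)\nu(dy)\leq\int a(x,y)(y^\chi-x^\chi)\,\nu(dy)-A_0\int_{(0,h]}a(x,y)\,\nu(dy).
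\]
For $x$ in a bounded subset of $(h,\infty)$, the first integral on the right is bounded and the second is bounded away from zero. We can therefore fix $A_0$ and $b>0$ such that
\begin{equation}\label{e:drift}
\int a(x,y)\big(f(y)-f(x)\big)\nu(dy)\leq-4b\,x^\chi\bar\nu(x),\qquad x>h.
\end{equation}

Now consider old proposals, of which there are none if $d=\infty$. Let $K=(d/t)^{1/2}$, and call step $k$ \emph{good} if
\[
\#\{\xi\in\Lambda_k:\xi>y\}\leq K(2\ell+1)\,\bar\nu(y)\quad\text{for all }y\geq0.
\]
Daniels' inequality~\cite[Section~9.1]{SW} states that the empirical distribution function of i.i.d.\ uniforms exceeds $K$ times the identity somewhere with probability at most $1/K$. Applied to the variables $\bar\nu(\xi)$, it shows that all steps are good with probability tending to one.

Put $\eps_n=K(2\ell+1)/d$, which tends to $0$. Suppose that step $k$ is good and $D_k=x>h$. By~\eqref{e:old}, the next proposal is old with conditional probability at most $\eps_n$. The contribution of old proposals to the mean increment of $f$ is at most
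\[
\frac1d\sum_{\xi\in\Lambda_k}(\xi^\chi-x^\chi)_+\leq\eps_n\int_x^\infty\chi y^{\chi-1}\bar\nu(y)\,dy\leq C_1\eps_n\,x^\chi\bar\nu(x),
\]
where Karamata's theorem gives a constant $C_1$ valid for all $x>h$.

The function $x^\chi\bar\nu(x)$ is regularly varying with negative index, so its infimum over $[h,c]$ is asymptotic to $c^\chi\bar\nu(c)=c^\chi/t$. Combining this with~\eqref{e:drift}, we get for large $n$
\[
\E[f(D_{k+1})-f(D_k)\mid\cG_k]\leq-b\,c^\chi/t
\]
whenever step $k$ is good and $h<D_k\leq c$.

Let $\sigma'$ be the first $k\geq\sigma$ which is not good, or has $D_k\notin(h,c]$, or equals $\sigma+\lceil\delta t\rceil$. Optional stopping gives
\[
\E[f(D_{\sigma'});\Omega]+b\,\frac{c^\chi}{t}\,\E[\sigma'-\sigma;\Omega]\leq(\eta c)^\chi+A_0.
\]
Hence
\[
\P(\Omega,\,D_{\sigma'}>c)\leq\eta^\chi+o(1),\qquad
\P(\Omega,\,\sigma'-\sigma\geq\delta t)\leq\frac{\eta^\chi}{b\delta}+o(1).
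\]
Outside these two events, and if all steps are good, $D_{\sigma'}\leq h$ on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:basins}]
Let $A_n$ be the event defining $B_n(r)$. By Proposition~\ref{p:zero} and Remark~\ref{r:events}, it suffices to show that $\1_{A_n}\to\1\{\zeta>1+r\}$ in probability.

On $\{\zeta>1+r\}$, $X$ is bounded away from $0$ on $[1,1+r]$. By~\eqref{e:unif} and $h_n=o(c)$, the event $A_n$ then holds with probability tending to one. This settles the case $\a\leq1/2$.

Let $\a>1/2$, and let $\sigma$ be the first $k\geq N(1)$ with $D_k\leq\eta c$. Consider the event $\{\zeta<1+r-2\delta\}$. On it, by~\eqref{e:unif} and $X_\zeta=0$, we have $\sigma\leq N(1+r-2\delta)$ with probability tending to one. By the law of large numbers for $N$, we then also have $\sigma+\lceil\delta t\rceil\leq N(1+r)\leq\ell$. Lemma~\ref{l:hit} gives
\[
\limsup_{n\to\infty}\P(A_n,\ \zeta<1+r-2\delta)\leq C_0\,\eta^\chi/\delta.
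\]
Let $\eta\to0$ and then $\delta\to0$, using $\P(\zeta=1+r)=0$.
\end{proof}

\paragraph{Example 3: the finite size tail}
We return to the complete graph, and now average over the environment.

\begin{theorem}\label{t:tail}
For $s,r>0$, the probability that $Y_N$ does not move during $[Ns,N(s+r)]$ converges, as $N\to\infty$, to a limit $\Pi^*(s,r)$. For fixed $s$,
\[
\Pi^*(s,r)\sim\frac{1-e^{-s}}{\Gamma(1-\a)}\,r^{-\a}\qquad\text{as }r\to\infty.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{l:cont}(ii) applies to $\hat q_N$ and $q_\gamma$. So the limit exists, and is the averaged probability that $W$ is constant and positive on $[s,s+r]$.

Let $\lambda(x)=\sum_jw(\gamma_j/x)$. Let $P_s(x,\gamma)$ be the probability that the process built from the depths $\gamma\cup\{x\}$ is at $x$ at time $s$. Mecke's formula for Poisson processes and the substitution $x=rv$ give
\[
\Pi^*(s,r)=r^{-\a}\int_0^\infty\E\big[P_s(rv,\gamma)\,e^{-r\lambda(rv)}\big]\,\mu(dv).
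\]

The depth $x$ is proposed at rate one. As $x\to\infty$, it is accepted with probability at least $w(x/\gamma_1)\to1$, and left at rate $\lambda(x)\to0$. Thus $P_s(x,\gamma)\to1-e^{-s}$. By~\eqref{e:w}, $r\lambda(rv)\to\sum_j\gamma_j/v$, and
\[
\E\exp\Big(-\sum_j\gamma_j/v\Big)=\exp\big(-\Gamma(1-\a)v^{-\a}\big).
\]
For $r\geq1$ and $y\leq v$ we have $r\,w(y/(rv))\geq y/(2v)$. Therefore
\[
\E e^{-r\lambda(rv)}\leq\exp\Big(-\int_0^v(1-e^{-y/(2v)})\,\mu(dy)\Big)=e^{-C_2v^{-\a}}
\]
for some $C_2>0$, and this bound is $\mu$-integrable. Dominated convergence completes the proof, since $\int e^{-\Gamma(1-\a)v^{-\a}}\mu(dv)=1/\Gamma(1-\a)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} A.~Barrat and M.~M\'ezard, Phase space diffusion and low temperature aging, \emph{J. Phys. I France} 5 (1995), 941--947.

\bibitem{BC} G.~Ben Arous and J.~\v Cern\'y, The arcsine law as a universal aging scheme for trap models, \emph{Comm. Pure Appl. Math.} 61 (2008).

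\bibitem{Be} E.~Bertin, Cross-over from entropic to thermal dynamics in glassy models, \emph{J. Phys. A} 36 (2003), 10683.

\bibitem{Bertoin} J.~Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{BK} J.~Bertoin and I.~Kortchemski, Self-similar scaling limits of Markov chains on the positive integers, \emph{Ann. Appl. Probab.} 26 (2016).

\bibitem{BY} J.~Bertoin and M.~Yor, Exponential functionals of L\'evy processes, \emph{Probab. Surveys} 2 (2005).

\bibitem{BFGGM} S.~C.~Bezerra, L.~R.~G.~Fontes, R.~J.~Gava, V.~Gayrard and P.~Mathieu, Scaling limits and aging for asymmetric trap models on the complete graph and $K$ processes, \emph{ALEA} 9 (2012).

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BS} E.~Bolthausen and A.-S.~Sznitman, On the static and dynamic points of view for certain random walks in random environment, \emph{Methods Appl. Anal.} 9 (2002).

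\bibitem{Bo} J.-P.~Bouchaud, Weak ergodicity breaking and aging in disordered systems, \emph{J. Phys. I France} 2 (1992), 1705--1713.

\bibitem{CM} C.~Cammarota and E.~Marinari, Spontaneous energy-barrier formation in an entropy-driven glassy dynamics, arXiv:1410.2116.

\bibitem{CB} M.~R.~Carbone and M.~Baity-Jesi, Competition between barrier- and entropy-driven activation in glasses, arXiv:2201.01208.

\bibitem{CW} J.~\v Cern\'y and T.~Wassmer, Aging of the Metropolis dynamics on the random energy model, \emph{Probab. Theory Related Fields} 167 (2017).

\bibitem{CT} J.~N.~Corcoran and R.~L.~Tweedie, Perfect sampling from independent Metropolis--Hastings chains, \emph{J. Statist. Plann. Inference} 104 (2002).

\bibitem{DCB} X.~Du, M.~R.~Carbone and M.~Baity-Jesi, Beyond activation: the emergence of trap-model aging in random energy models, arXiv:2612.29154.

\bibitem{FM} L.~R.~G.~Fontes and P.~Mathieu, $K$-processes, scaling limit and aging for the trap model in the complete graph, \emph{Ann. Probab.} 36 (2008), 1322--1358.

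\bibitem{Ga} V.~Gayrard, Aging in Metropolis dynamics of the REM: a proof, \emph{Probab. Theory Related Fields} 174 (2019).

\bibitem{La} J.~Lamperti, Semi-stable Markov processes I, \emph{Z. Wahrsch. Verw. Gebiete} 22 (1972).

\bibitem{Liu} J.~S.~Liu, Metropolized independent sampling with comparisons to rejection sampling and importance sampling, \emph{Statist. Comput.} 6 (1996), 113--119.

\bibitem{Ri} V.~Rivero, Recurrent extensions of self-similar Markov processes and Cram\'er's condition, \emph{Bernoulli} 11 (2005).

\bibitem{SW} G.~R.~Shorack and J.~A.~Wellner, \emph{Empirical Processes with Applications to Statistics}, Wiley, 1986.

\bibitem{So} P.~Sollich, Trap models with slowly decorrelating observables, arXiv:cond-mat/0601007.

\bibitem{TPS} D.~Tapias, E.~Paprotzki and P.~Sollich, From entropic to energetic barriers in glassy dynamics: the Barrat--M\'ezard trap model on sparse networks, arXiv:2005.04994.

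\end{thebibliography}

\end{document}
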